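\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,longtable}
\usepackage[hidelinks]{hyperref}

\newtheorem{teoa}{Theorem}
\renewcommand{\theteoa}{\Alph{teoa}}
\newtheorem{propo}{Proposition}
\newtheorem{lem}[propo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcolumntype{M}{>{$}l<{$}}
\renewcommand{\arraystretch}{1.15}

\title{Typical orbits, exceptional sets and entropy\\ of a family of piecewise linear planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maps $F_{a,b}(x,y)=(|x|-y+a,\,x-|y|+b)$ with $a<0$. We prove that, for all parameters, the points of an open subset of the plane of full Lebesgue measure have at most three different $\omega$-limit sets. This answers a question of Cima, Gasull, Ma\~nosa and Ma\~nosas. The remaining points form a set of Hausdorff dimension at most $1+\sigma$, where $\sigma=\ln(1+\sqrt2)/\ln4$, and both three and $1+\sigma$ are optimal. The values of $b/a$ for which it is false that almost every orbit is eventually periodic form a set of dimension exactly $\sigma$. We also determine the parameters of maximal topological entropy, and we give formulas for the two thresholds of chaos that were only known approximately. Both are transcendental.
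\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper deals with the continuous piecewise linear maps
\[
F(x,y)=F_{a,b}(x,y)=\left(|x|-y+a,\;x-|y|+b\right),\qquad (a,b)\in\R^2,
\]
which overlap with the generalizations of the Lozi map proposed by Grove and Ladas \cite{GL}. Their global dynamics was described by Cima, Gasull, Ma\~nosa and Ma\~nosas in \cite{CGMM}. For $a\ge0$ every orbit is eventually periodic, so we always assume $a<0$. A homothety then conjugates $F_{a,b}$ to $F_{-1,c}$, where $c=-b/a$.

For $a<0$, Theorems B, C and D of \cite{CGMM} say the following. Every orbit enters a compact invariant graph $\Gamma$. The points of an open and dense subset of $\Gamma$ have at most three $\omega$-limit sets, which are periodic orbits if $c\in\Q$. The entropy $h(F|_\Gamma)$ is positive exactly when
\begin{equation}\label{e:pos}
c\in(\alpha,-1/36)\cup(\beta,1)\cup(1,8),
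\end{equation}
for certain $\alpha\in(-112/137,-13/16)$ and $\beta\in(603/874,563/816)$, for which no expression was found.

The same paper asks whether the statement on $\omega$-limit sets holds on a set of full measure in $\Gamma$, and on a set of full measure, or at least an open and dense set, in $\R^2$. The closest later work that we know is the sequel \cite{CGMM2}. It proves full measure in $\Gamma$ for $c<-2$ and for $c\in[-112/137,-13/16]\cup[603/874,563/816]$, and gives very accurate rational bounds for $\alpha$ and $\beta$. It leaves open the other parameters and the planar problem, and it asks which values of $c$ maximize the entropy.

We answer these questions. Set
\[
\sigma=\frac{\ln(1+\sqrt2)}{\ln4}\approx0.6358,
\]
so that $2\cdot4^{-\sigma}+16^{-\sigma}=1$. We say that two points \emph{merge} if their forward orbits intersect. Such points have the same $\omega$-limit set.

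\begin{teoa}\label{t:A}
Let $a<0$ and $b\in\R$. There are a set $\cZ\subset(a\Z+b\Z)^2$ with at most three points and an open set $\cV\subset\R^2$, each of whose points merges with a point of $\cZ$, such that:
\begin{enumerate}
\item[(a)] $\dimH(\R^2\setminus\cV)\le1+\sigma$, with equality if and only if $c\in[2,4]$. Hence $\cV$ is dense and has full Lebesgue measure. Its points have at most three $\omega$-limit sets, which are periodic orbits if $c\in\Q$.
\item[(b)] The points of $\Gamma$ that merge with no point of $\cZ$ form a set of dimension at most $\sigma$.
\item[(c)] The constants in (a) are optimal. For $c\in[2,4]$ the points with infinite orbit form a set of dimension $1+\sigma$. For $c=11/16$ there are three periodic orbits whose basins have nonempty interior.
\end{enumerate}
\end{teoa}

One motivation for \cite{CGMM} was a hypothesis of Bula and S\={\i}le, that all orbits are eventually periodic when $a,b<0$. It was shown there to be false. The next result shows that, for both signs of $b$, it holds for almost all parameters and almost all orbits, and it measures the exceptions.

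\begin{teoa}\label{t:B}
Let $E$ be the set of values of $c$ for which the points with infinite orbit have positive Lebesgue measure in $\R^2$. Then $\dimH E=\dimH\overline E=\sigma$. In particular, $\overline E$ is nowhere dense and has measure zero.
\end{teoa}

The last two results concern the entropy. Let $\kappa\approx1.2885$ be the positive root of $\lambda^7-\lambda^4-\lambda^3-1$. It is known that $h(F|_\Gamma)=\ln\kappa$ for $c\in[2,4]$, see \cite[Prop.~38]{CGMM}.

\begin{teoa}\label{t:C}
If $a<0$ and $c\notin[2,4]$, then $h(F|_\Gamma)<\ln\kappa$. Thus the maximal entropy in the family is $\ln\kappa$, and it is attained exactly for $c\in[2,4]$.
\end{teoa}

\begin{teoa}\label{t:D}
The numbers $\alpha$ and $\beta$ in \eqref{e:pos} are transcendental. They are given by
\[
\alpha=\frac{3\Pi_1}{9\Pi_1-11},\qquad \beta=\frac{48+29\Pi_2}{64+48\Pi_2},
\]
where
\[
\Pi_1=\prod_{n\ge0}\left(1-2^{-(10\cdot2^n-(-1)^n)/3}\right),\qquad \Pi_2=\prod_{n\ge0}\left(1-16^{-2^n}\right).
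\]
\end{teoa}

These formulas give $\alpha=-0.81700166012\ldots$ and $\beta=0.68993242820\ldots$, in agreement with \cite{CGMM2}.

The planar statement does not follow formally from the one on $\Gamma$, because an open set could collapse onto an exceptional point of $\Gamma$. We therefore do not work with the 37 graphs of \cite{CGMM}. We start from their observation that $F$ maps the first quadrant onto a line and the third onto a half-line, and we compute the first return to these two sets for all parameters (Section~\ref{s:return}). The return map has finitely many branches, each constant or expanding. A single weighted count of the expanding branches (Section~\ref{s:cases}) gives the upper bounds in Theorems~\ref{t:A}--\ref{t:C}, which are proved in Section~\ref{s:proofs}. Theorem~\ref{t:D} is proved in Section~\ref{s:D}.

Several tools are borrowed. Bounding a transfer operator by a positive test function is standard. Comparing dimensions in parameter space and in phase space is familiar for expanding maps with holes, see \cite{U,CT}. Theorem~\ref{t:D} combines the reduction in \cite{CGMM} to the trapezoidal maps of \cite{BMT}, the renormalization of these maps as in Uezu \cite{Ue}, and a theorem of Mahler. Other transcendence results for limits of period doubling cascades can be found in \cite{BCIT}.

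\section{Preliminary results}

\subsection{Notation and known facts}

From now on $a=-1$, so $c=b$. On the closed quadrants $Q_1,\dots,Q_4$, numbered counterclockwise, $F$ is given by
\begin{equation}\label{e:Fi}
\begin{aligned}
F_1(x,y)&=(x-y-1,\,x-y+b), & F_2(x,y)&=(-x-y-1,\,x-y+b),\\
F_3(x,y)&=(-x-y-1,\,x+y+b), & F_4(x,y)&=(x-y-1,\,x+y+b).
\end{aligned}
\end{equation}
The maps $F_2$ and $F_4$ are invertible. Put
\[
A(t)=(t,\,t+b+1)\quad(t\in\R),\qquad B(t)=(t,\,b-1-t)\quad(t\ge-1),
\]
and let $\cA$ and $\cB$ be the line and the half-line that they parametrize. Then $F_1(x,y)=A(x-y-1)$ on $Q_1$ and $F_3(x,y)=B(-x-y-1)$ on $Q_3$.

We use two facts from \cite[Theorem B, Props.~17 and 18]{CGMM}.
\begin{itemize}
\item[(F1)] Except for at most four periodic points, the orbit of every point meets $Q_1\cup Q_3$.
\item[(F2)] Every orbit enters the compact invariant graph $\Gamma$. By its construction, $\Gamma$ is contained in $\bigcup_{n\ge0}F^n(\cA\cup\cB)$, apart from the points in (F1).
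\end{itemize}
For the basic properties of Hausdorff dimension, including the formula for self-similar sets, we refer to \cite{Fa}. For those of entropy we refer to \cite{ALM,W}.

\subsection{Weighted sums of chains}

Let $D$ be a finite union of disjoint bounded open intervals, and let $g:D\to\R$ be affine and nonconstant on each of them. These restrictions are the \emph{branches} of $g$. A \emph{chain} of length $n$ is a sequence of branches $\gamma=(\gamma_0,\dots,\gamma_{n-1})$ for which there is a $t$ with $g^j(t)$ in the domain of $\gamma_j$ for $0\le j<n$. These $t$ form an open interval, the \emph{cylinder} of $\gamma$.

Suppose that each branch has a weight $\rho>0$. We write $\rho(t)$ for the weight of the branch at $t$, and $\rho(\gamma)=\prod_j\rho(\gamma_j)$.

\begin{lem}\label{l:count}
Suppose that, up to a finite set, $D$ is divided into zones $D_1,\dots,D_r$, each a finite union of open intervals, with $g(D_i)\cap D_j=\emptyset$ for $j<i$. Suppose that there are $\theta<1$ and a positive step function $\psi$ such that, for every $j$ and all but finitely many $t\in D_j$,
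\begin{equation}\label{e:test}
\sum_{t'\in D_j,\ g(t')=t}\rho(t')\psi(t')\le\theta\,\psi(t).
\end{equation}
Then the sum of $\rho(\gamma)$ over the chains of length $n$ decays exponentially in $n$.
\end{lem}

\begin{proof}
Multiply $\psi$ by $K^j$ on $D_j$, with $K$ large. The preimages in earlier zones then contribute as little as we wish, relative to $\psi(t)$. So, with a larger $\theta<1$, \eqref{e:test} holds with the sum extended to all preimages in $D$. Iterating, we get a constant $C$ such that, for all $t\in D$ outside a countable set,
\[
\sum_{g^n(t')=t}\rho(t')\rho(g(t'))\cdots\rho(g^n(t'))\le C\theta^n .
\]
The image under $g^n$ of the cylinder of a chain of length $n+1$ is an open interval in $D$. Its endpoints are one-sided iterates, of order at most $n$, of endpoints of domains of branches. There are $O(n)$ such iterates, and they cut $D$ into $O(n)$ intervals. Choose a non-exceptional $t$ in each of these intervals. Every chain of length $n+1$ contributes its weight to the sum above for at least one chosen $t$. Hence the total weight is $O(n\theta^n)$.
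\end{proof}

\section{The return map}\label{s:return}

We follow the points $A(t)$ and $B(t)$ until they have passed through $Q_1$ or $Q_3$. The result is recorded in five tables, which are read as follows.

The first column contains a word $w=i_1\cdots i_k$, the list of quadrants visited. Exponents denote repetition. The second column contains the image $(x,y)$ of the initial point under $F_{i_k}\circ\dots\circ F_{i_1}$. The third column contains the condition which, added to those of the prefixes of $w$, puts the previous point in $Q_{i_k}$. A word ending in $1$ or $3$ is \emph{terminal}, and its point lies in $\cA$ or $\cB$.

Statements in square brackets are consequences of the conditions. They either restrict the values of $b$ for which these define a nondegenerate interval of $t$, or bound $x$ and $y$ so as to exclude the continuations that are not listed. Each row is obtained from its prefix by one application of \eqref{e:Fi}.

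The list of rows that occur changes only at finitely many rational values of $b$. At such a value we use the rows that occur immediately to its right, which remain valid by continuity. Thus, for each $b$, the terminal rows divide $\cA$ and $\cB$ into finitely many closed intervals with disjoint interiors.

\subsection{The orbit of $A(t)$, for all $b$}\label{ss:A}
{\small
\begin{longtable}{MMM}
\hline
1 & A(-b-2) & t\ge\max(0,-b-1)\\
3 & B(-2t-b-2) & t\le\min(0,-b-1)\\
\hline
2 & (-2t-b-2,\,-1) & -b-1\le t\le0\quad[b\ge-1]\\
23 & B(2t+b+2) & t\ge-b/2-1\\
24 & (-2t-b-2,\,-2t-3) & t\le-b/2-1\quad[b\ge0;\ x\ge0]\\
241 & A(-b) & t\le-3/2\quad[b\ge1/2]\\
244 & (-b,\,-4t-5) & t\ge-3/2\quad[b\le1]\\
2443 & B(4t+b+4) & t\ge-5/4\quad[b\le1/2]\\
2442 & (4t+b+4,\,4t+5) & t\le-5/4\quad[x\le b-1,\ y\le0]\\
24423 & B(-8t-b-10) & \\
\hline
4 & (-b-2,\,2t+2b+1) & 0\le t\le-b-1\quad[b\le-1;\ y\le-1]\\
43 & B(-2t-b) & b\ge-2\\
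44 & (-2t-3b-4,\,2t+2b-1) & b\le-2\quad[x\ge0,\ y\le-3]\\
4^3 & (-4t-5b-4,\,-5) & [x\ge-b]\\
4^4 & (-4t-5b,\,-4t-4b-9) & [x\ge4-b]\\
4^41 & A(8-b) & t\le-b-9/4\\
4^5 & (8-b,\,-8t-8b-9) & t\ge-b-9/4\\
4^51 & A(8t+7b+16) & t\le-b-9/8\\
4^6 & (8t+7b+16,\,-8t-8b-1) & t\ge-b-9/8\quad[x,y\ge7]\\
4^61 & A(16t+15b+16) & \\
\hline
\end{longtable}}

\subsection{The orbit of $B(t)$ for $b<0$}
{\small
\begin{longtable}{MMM}
\hline
3 & B(-b) & t\le0\\
4 & (2t-b,\,2b-1) & t\ge0\quad[x\ge0,\ y<0]\\
44 & (2t-3b,\,2t+2b-1) & [x\ge0]\\
441 & A(-5b) & t\ge1/2-b\\
4^3 & (-5b,\,4t-1) & t\le1/2-b\\
4^31 & A(-4t-5b) & t\ge1/4\\
4^4 & (-4t-5b,\,4t-4b-1) & t\le1/4\\
4^41 & A(-8t-b) & b+1/4\le t\le-5b/4\quad[b\le-1/9]\\
4^43 & B(9b) & -5b/4\le t\le b+1/4\quad[b\ge-1/9]\\
4^42 & (9b,\,1-8t) & t\ge\max(-5b/4,\,b+1/4)\quad[b\ge-1/5;\ y\le-1/9]\\
4^423 & B(8t-9b-2) & \\
4^5 & (-8t-b,\,-8b-1) & t\le\min(-5b/4,\,b+1/4)\quad[b\ge-1/4]\\
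4^51 & A(7b-8t) & b\le-1/8,\ t\le-b/8\\
4^52 & (8t+9b,\,8b+1-8t) & b\le-1/8,\ t\ge-b/8\quad[b\ge-2/9;\ x\le17b+2,\ y\le0]\\
4^523 & B(-17b-2) & \\
4^53 & B(8t+9b) & b\ge-1/8,\ t\ge-b/8\\
4^6 & (7b-8t,\,-8t-8b-1) & b\ge-1/8,\ t\le-b/8\quad[x,y\le0]\\
4^63 & B(16t+b) & \\
\hline
\end{longtable}}

\subsection{The orbit of $B(t)$ for $0\le b<1/2$}
{\small
\begin{longtable}{MMM}
\hline
2 & (-b,\,2t+1) & t\le b-1\quad[y\le2b-1]\\
23 & B(b-2-2t) & \\
3 & B(-b) & b-1\le t\le0\\
\hline
4 & (2t-b,\,2b-1) & t\ge0\\
43 & B(-2t-b) & t\le b/2\\
44 & (2t-3b,\,2t+2b-1) & t\ge b/2\\
441 & A(-5b) & t\ge\max(3b/2,\,1/2-b)\\
443 & B(b-4t) & t\le\min(3b/2,\,1/2-b)\quad[b\le1/3]\\
444 & (-5b,\,4t-1) & 3b/2\le t\le1/2-b\quad[b\le1/5]\\
4443 & B(5b-4t) & t\le1/4\\
4442 & (5b-4t,\,1-4b-4t) & t\ge1/4\quad[x\le-b,\ y\le-4b]\\
44423 & B(8t-b-2) & \\
442 & (b-4t,\,1-4b) & 1/2-b\le t\le3b/2\quad[b\ge1/5;\ x\le-b]\\
4423 & B(4t+3b-2) & b\ge1/4\\
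4422 & (4t+3b-2,\,6b-1-4t) & b\le1/4\quad[y\le10b-3]\\
44223 & B(2-9b) & t\le(2-3b)/4\\
44224 & (8t-3b-2,\,10b-3) & t\ge(2-3b)/4\quad[b\ge2/9]\\
442243 & B(4-7b-8t) & t\le(3b+2)/8\\
442244 & (8t-13b,\,8t+8b-5) & t\ge(3b+2)/8\quad[x\le-b,\ y\le20b-5]\\
4422443 & B(4+5b-16t) & \\
\hline
\end{longtable}}

\subsection{The orbit of $B(t)$ for $1/2\le b<1$}
Here $\nu$ denotes the word $422$.
{\small
\begin{longtable}{MMM}
\hline
2 & (-b,\,2t+1) & t\le b-1\\
23 & B(b-2-2t) & t\le-1/2\\
22 & (b-2-2t,\,-2t-1) & t\ge-1/2\quad[x\le b-1,\ y\le0]\\
223 & B(4t+2-b) & \\
3 & B(-b) & b-1\le t\le0\\
4 & (2t-b,\,2b-1) & t\ge0\\
41 & A(2t-3b) & t\ge b/2\\
42 & (-2t-b,\,2t+1-2b) & t\le b/2\quad[x\le-b]\\
423 & B(3b-2) & t\le b-1/2\\
\hline
\nu & (3b-2,\,2b-1-4t) & t\ge b-1/2\quad[y\le1-2b]\\
\nu3 & B(4t+2-5b) & b\le2/3\\
\nu4 & (4t+b-2,\,6b-3-4t) & b\ge2/3\\
\nu41 & A(8t-5b) & (2-b)/4\le t\le(6b-3)/4\quad[b\ge5/7]\\
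\nu43 & B(4-7b) & (6b-3)/4\le t\le(2-b)/4\quad[b\le5/7]\\
\nu44 & (8t-5b,\,8b-5) & 4t\ge\max(2-b,6b-3)\quad[b\le3/4;\ x\le-b,\ y>0]\\
\nu442 & (4-3b-8t,\,8t+5-12b) & [x\le-b,\ y\le5-8b]\\
\nu4423 & B(15b-10) & \\
\nu42 & (4-7b,\,8t+1-4b) & 4t\le\min(2-b,6b-3)\quad[b\le4/5;\ x<0]\\
\nu423 & B(11b-6-8t) & t\le(4b-1)/8\quad[b\le3/4]\\
\hline
\nu^2 & (11b-6-8t,\,3-2b-8t) & t\ge(4b-1)/8\quad[y\le4-6b]\\
\nu^23 & B(16t+2-9b) & t\ge(11b-6)/8\quad[b\le10/13]\\
\nu^24 & (13b-10,\,10b-3-16t) & t\le(11b-6)/8\quad[b\ge5/7]\\
\nu^241 & A(16t+3b-8) & b\ge10/13,\ t\le(10b-3)/16\\
\nu^244 & (16t+3b-8,\,24b-13-16t) & b\ge10/13,\ t\ge(10b-3)/16\quad[x\le-b,\ y\ge28b-21]\\
\nu^2442 & (20-27b,\,32t+5-20b) & [x<0,\ y\le21-28b]\\
\nu^24423 & B(47b-26-32t) & \\
\nu^243 & B(16t+12-23b) & b\le10/13,\ t\ge(10b-3)/16\quad[b\ge3/4]\\
\nu^242 & (16t+12-23b,\,16t+4b-7) & b\le10/13,\ t\le(10b-3)/16\quad[x\le9-13b]\\
\nu^2423 & B(19b-6-32t) & t\le(7-4b)/16\quad[b\le3/4]\\
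\hline
\nu^3 & (19b-6-32t,\,19-26b) & t\ge(7-4b)/16\quad[b\ge19/26]\\
\nu^33 & B(32t+7b-14) & t\ge(19b-6)/32\\
\nu^34 & (45b-26-32t,\,13-6b-32t) & t\le(19b-6)/32\quad[x\le13b-10]\\
\nu^343 & B(64t+12-39b) & t\ge(13-6b)/32\quad[b\ge19/25]\\
\nu^342 & (64t+12-39b,\,52b-39) & t\le(13-6b)/32\quad[x\le-b]\\
\nu^3423 & B(26-13b-64t) & b\le3/4\\
\hline
\nu^4 & (26-13b-64t,\,64t+51-90b) & b\ge3/4\quad[y\le39-52b]\\
\nu^43 & B(103b-78) & t\ge(26-13b)/64\\
\nu^44 & (77b-26-128t,\,77-102b) & t\le(26-13b)/64\quad[b\le58/77;\ x\le38-51b,\ y>0]\\
\nu^442 & (128t+25b-52,\,180b-103-128t) & [x\le-b]\\
\nu^4423 & B(154-205b) & t\ge(180b-103)/128\quad[b\le155/206]\\
\hline
\nu^5 & (154-205b,\,256t+51-154b) & t\le(180b-103)/128\quad[y\le-|206b-155|\,]\\
\nu^53 & B(359b-206-256t) & b\ge154/205\\
\nu^54 & (102-51b-256t,\,256t+205-358b) & b\le154/205\quad[x\le230-307b,\ y\ge77-102b]\\
\nu^542 & (409b-308,\,308b-103-512t) & [x<0,\ y\le153-204b]\\
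\nu^5423 & B(512t+410-717b) & \\
\hline
\end{longtable}}

\subsection{The orbit of $B(t)$ for $b\ge1$}
{\small
\begin{longtable}{MMM}
\hline
2 & (-b,\,2t+1) & t\le0\\
23 & B(b-2-2t) & t\le-1/2\\
22 & (b-2-2t,\,-2t-1) & t\ge-1/2\quad[y\le0]\\
223 & B(4t+2-b) & t\ge b/2-1\\
224 & (b-2,\,2b-3-4t) & t\le b/2-1\quad[y\ge1]\\
2241 & A(4t-b) & b\ge2\\
2242 & (4t+4-3b,\,4t+1) & b\le2\quad[x\le-b]\\
22423 & B(3b-6-8t) & t\le-1/4\\
22422 & (3b-6-8t,\,3-2b) & t\ge-1/4\quad[b\ge3/2;\ x\ge2-b]\\
(224)^2 & (5b-10-8t,\,2b-3-8t) & [y\ge5-2b]\\
(224)^21 & A(3b-8) & t\le(5b-10)/8\quad[b\ge8/5]\\
(224)^22 & (16t+12-7b,\,4b-7) & t\ge(5b-10)/8\quad[x\le b-4]\\
(224)^223 & B(3b-6-16t) & b\le7/4\\
(224)^222 & (3b-6-16t,\,16t+19-10b) & b\ge7/4\quad[x\ge10-5b,\ y\le3-2b]\\
(224)^3 & (13b-26-32t,\,13-6b) & [x\ge6-3b,\ y>0]\\
(224)^31 & A(19b-40-32t) & \\
\hline
1 & A(2t-b) & 0\le t\le b-1\\
4 & (2t-b,\,2b-1) & t\ge b-1\\
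41 & A(2t-3b) & t\ge b/2\\
42 & (-2t-b,\,2t+1-2b) & t\le b/2\quad[b\le2;\ x<0,\ y\le1-b]\\
423 & B(3b-2) & \\
\hline
\end{longtable}}

\subsection{Plateau values and expanding branches}

A terminal row is \emph{constant} if its point does not depend on $t$. Following the terminology of \cite{CGMM}, we call such a point a \emph{plateau value}. Put $P=A(-b-2)$.

\begin{propo}\label{p:three}
Every plateau value merges with a point of the following set $\cZ$.
\[
\begin{array}{ll}
b<0: & P,\ B(-b),\ \text{and }B(-17b-2)\text{ if }-2/9\le b<-1/8;\\
0\le b<1/2: & A(-5b),\ B(-b),\ \text{and }B(2-9b)\text{ if }1/5\le b<1/4;\\
1/2\le b<3/4: & P,\ B(-b),\ \text{and }B(15b-10)\text{ if }b\ge2/3;\\
3/4\le b<4/5: & P,\ B(-b),\ B(103b-78);\\
4/5\le b<1: & P,\ B(-b),\ A(-b);\\
1\le b<8/5: & P,\ A(-b),\ B(3b-2);\\
8/5\le b<2: & P,\ A(-b),\ A(3b-8);\\
b\ge2: & P,\ A(-b).
\end{array}
\]
\end{propo}

\begin{proof}
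We go through the plateau values that are not in the list. An arrow stands for one terminal row.

For $b<0$ we have $A(-5b)\to P$ and $A(8-b)\to P$, and $B(9b)\to B(-b)$ when $b\ge-1/9$. For $0\le b<1/2$ we have $P\to B(b+2)\to A(-5b)$.

For $1/2\le b<1$, row $23$ gives $B(-b)\to B(3b-2)$. It also gives $B(4-7b)\to B(15b-10)$ when $2/3\le b\le5/7$, and $B(103b-78)\to B(154-205b)$ when $3/4\le b\le155/206$. Moreover, $A(-b)\to B(2-b)\to A(4-5b)\to P$ when $b\le4/5$.

Finally, $B(3b-2)\to A(3b-4)\to P$ for $8/5\le b<2$.
\end{proof}

Let $\cS=\cB$ if $b\ge-2$ and $\cS=\cA$ if $b<-2$. We identify $\cS$ with its parameter $t$. By the tables, every nonconstant terminal row that starts on the other one of $\cA,\cB$ ends on $\cS$. So, by concatenating one or two terminal rows, we divide $\cS$ into finitely many intervals. Each of them is either sent to a plateau value or returns to $\cS$ by a map
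\begin{equation}\label{e:branch}
t\mapsto\pm2^kt+eb+f,\qquad k\ge1,\quad e,f\in\Z.
\end{equation}
Let $D$ be the union of the interiors of the intervals of the second kind, and let $g:D\to\cS$ be the return map. The set $D$ is bounded.

We name a branch of $g$ by its word, with a dot between concatenated rows. It has \emph{type} $(k,\ell)$ if its slope is $\pm2^k$ and its word has $\ell$ letters, so that it represents $F^\ell$. For a chain $\gamma$ we denote by $M_\gamma$ the product of the absolute values of its slopes, and by $\ell(\gamma)$ the sum of the numbers $\ell$.

\section{Case analysis of the expanding branches}\label{s:cases}

This section proves the following estimate, where the sums run over all chains.

\begin{propo}\label{p:main}
For every $b$, the series $\sum_\gamma M_\gamma^{-s}$ converges for all $s>\sigma$, and the series $\sum_\gamma\lambda^{-\ell(\gamma)}$ converges for all $\lambda>\kappa$. If $b\notin[2,4]$, they converge for some $s\in(0,\sigma)$ and some $\lambda\in(1,\kappa)$.
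\end{propo}

For $b<1$ we treat both series at once. We give a branch of type $(k,\ell)$ the weight $\rho=\max(2^{-k\sigma},\kappa^{-\ell})$. From $2^{-\sigma}<0.6436$ and $\kappa^{-1}<0.7762$ we obtain these upper bounds:
\[
\begin{array}{c|ccccccc}
(k,\ell)&(1,2)&(2,3)&(2,4)&(3,5)&(3,6)&(4,6)&(4,7)\\
\rho&0.644&0.468&0.415&0.282&0.267&0.219&0.172\\
\hline
(k,\ell)&(4,8)&(5,10)&(6,10)&(6,11)&(8,16)&(9,18)&\\
\rho&0.172&0.111&0.080&0.072&0.030&0.019&
\end{array}
\]
It is enough to verify the hypotheses of Lemma~\ref{l:count}. Indeed, there are finitely many branches, so the exponential decay persists when $\sigma$ and $\kappa$ are slightly decreased. Unless otherwise stated there is one zone and $\psi=1$. We call the point $t$ in \eqref{e:test} the \emph{target}. Only targets in $D$ matter, and each branch provides at most one preimage.

\subsection{The case $b<-1/4$}

There are at most four branches. For $b<-2$ they are $3\cdot4^31$, $4^51$, $3\cdot4^41$ and $4^61$. For $b\ge-2$ they are $4^31\cdot3$, $4^31\cdot w$, $4^41\cdot3$ and $4^41\cdot w$, where $w=43$ if $b<-1$ and $w=23$ otherwise. In both cases the types are $(3,5)$, $(3,6)$, $(4,6)$ and $(4,7)$, and the total weight is at most $0.94$.

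\subsection{The case $-1/4\le b<0$}

The word $4^51\cdot23$ does not occur, because $7b-8t\le-b-1$ in row $4^51$. The branches are:
\[
\begin{array}{lllll}
 &\text{word}&\text{formula}&\rho\le&\\
\hline
f_1&4^31\cdot3&8t+9b-2&0.282&\\
f_2&4^31\cdot23&2-9b-8t&0.267&f_2\ge-b\\
f_3&4^423&8t-9b-2&0.267&f_3\ge\max(-b,-19b-2)\\
f_4&4^41\cdot3&16t+b-2&0.219&f_4\le-19b-2\\
f_5&4^41\cdot23&2-b-16t&0.172&b<-1/8,\ \ t<1/8,\ \ -b\le f_5\le-17b-2\\
f_6&4^51\cdot3&16t-15b-2&0.172&b<-1/8,\ \ t<-b/8,\ \ f_6\le-17b-2\\
f_7&4^53&8t+9b&0.267&b\ge-1/8,\ \ f_7\le-b\\
f_8&4^63&16t+b&0.172&b\ge-1/8,\ \ f_8\le-b
\end{array}
\]
The image of $f_3$ is disjoint from those of $f_4$, $f_5$ and $f_6$.

Assume $b<-1/8$. Take $\psi=0.65$ for $t<-b$ and $\psi=1$ for $t>-b$. Then $\psi=0.65$ on the domains of $f_5$ and $f_6$. A target $t<-b$ can be reached only by $f_1,f_4,f_6$, and
\[
0.282+0.219+0.65\cdot0.172<0.65 .
\]
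A target $t>-b$ can be reached either by $f_1,f_2,f_3$, with sum at most $0.816$, or by $f_1,f_2,f_4,f_5,f_6$, with sum at most $0.768+2\cdot0.65\cdot0.172<1$.

Assume $b\ge-1/8$. A target $t<-b$ can be reached only by $f_1,f_4,f_7,f_8$, with sum at most $0.94$. A target $t>-b$ can be reached only by $f_1$, $f_2$ and one of $f_3,f_4$, with sum at most $0.816$.

\subsection{The case $0\le b<1/2$}

The set $D$ is disjoint from $[b-1,0]$. The branches $4443$, $442243$ and $4422443$ have their images in $[5b-1,-b]$, $[2-10b,-b]$ and $[4-19b,-b]$ respectively. When these branches exist, the three intervals lie in $[b-1,0]$, so they reach no target. The branches $23$, $4423$ and $44423$ take values at least $-b\ge b-1$. The branch $43$ takes values in $[-2b,-b]$, and $443$ takes values at most $-b$.

Take $\psi=0.65$ for $t<b-1$ and $\psi=1$ for $t>0$. A target $t<b-1$ can be reached by $43$ only if $b>1/3$, and by $443$ only if $b\le1/3$. So the sum is at most $0.644<0.65$. A target $t>0$ can be reached by $23$ and by at most one of $4423$ and $44423$, which occur for disjoint ranges of $b$. So the sum is at most $0.65\cdot0.644+0.415<1$.

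\subsection{The case $1/2\le b<1$}

Now $D\subset(-1,b-1)\cup(b-1/2,\infty)$. The rows $41$, $\nu41$ and $\nu^241$ end at points $A(\tau)$ with, respectively,
\[
\tau\ge-2b\ge-b-1,\qquad \tau\ge\max(4-7b,3b-4)\ge-b-1,\qquad \tau\ge19b-16\ge-b/2-1 .
\]
Hence the only nonconstant rows of Section~\ref{ss:A} that can follow them are $23$, with values at least $0$, and $24423$, with values at least $3b-2$. The row $24423$ cannot follow $\nu^241$, and it can follow $\nu41$ only if $b\ge10/13$.

Two branches with the same formula have disjoint images, so we list them together.
{\small
\[
\begin{array}{lllll}
 &\text{word}&\text{formula}&\rho\le&\\
\hline
g_1&23&b-2-2t&0.644&t<-1/2,\ \ g_1\ge b-1\\
g_2&223&4t+2-b&0.468&-1/2<t<b-1,\ \ -b\le g_2\le3b-2\\
g_3&41\cdot23,\ \nu3&4t+2-5b&0.415&g_3\ge-b,\ \text{ and }g_3\ge0\text{ if }b\ge2/3\\
g_4&41\cdot24423&23b-10-16t&0.172&g_4\ge3b-2\\
g_5&\nu41\cdot23,\ \nu^23&16t+2-9b&0.172&g_5\ge\max(-b,\min(0,13b-10))\\
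g_6&\nu41\cdot24423&39b-10-64t&0.080&b\ge10/13,\ \ 3b-2\le g_6\le55b-42\\
g_7&\nu^24423&47b-26-32t&0.111&b\ge10/13,\ \ g_7\ge55b-42\\
g_8&\nu^241\cdot23,\ \nu^33&32t+7b-14&0.111&g_8\ge\min(0,26b-20)\\
g_9&\nu^243&16t+12-23b&0.172&3/4\le b<10/13,\ \ g_9\le-b\\
g_{10}&\nu^343&64t+12-39b&0.072&19/25\le b<10/13,\ \ 38-51b\le g_{10}\le-b\\
g_{11}&\nu^53&359b-206-256t&0.030&3/4\le b<19/25,\ \ -b\le g_{11}\le103b-78<0\\
g_{12}&\nu^5423&512t+410-717b&0.019&3/4\le b<19/25,\ \ 0\le g_{12}\le3b-2
\end{array}
\]}
The remaining branches are $\nu423$, $\nu^2423$ and $\nu^3423$, and they occur only for $b<3/4$. Their images lie in $[7b-5,3b-2]$, $[27b-20,3b-2]$ and $[38-51b,3b-2]$, all of which are contained in $[-b,3b-2]$. For $b<3/4$ the image of $g_8$ lies in $[-b,51b-38]\subset[-b,3b-2]$ too.

\subsubsection{The case $1/2\le b<3/4$}
Take the zones determined by $(-1,-b)$, $(b-1/2,\infty)$ and $(-b,b-1)$, in this order. No branch reaches the first one. The third is mapped into $[-b,3b-2]$, which misses the second because $3b-2<b-1/2$. Within the second zone only $g_3,g_4,g_5$ contribute, with sum at most $0.759$. Within the third only $g_2$ contributes.

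\subsubsection{The case $3/4\le b<19/25$}
Put $L=(b-1/2,3b-2)$ and $H=(3b-2,\infty)$. Take $\psi=0.18$ on $(-1,-1/2)$, $\psi=0.27$ on $(-1/2,b-1)$ and $\psi=1$ on $L\cup H$. Then $g_1$ contributes at most $0.116$ and $g_2$ at most $0.127$. Since $g_5\ge b-1$ and $g_8\ge-1/2$, we get:
\[
\begin{array}{lll}
\text{target in}&\text{branches}&\text{sum at most}\\
\hline
(-1,-b)&g_9&0.172<0.18\\
(-b,-1/2)&g_2,g_{11}&0.157<0.18\\
(-1/2,b-1)&g_2,g_8,g_{11}&0.268<0.27\\
L&g_1,g_2,g_3,g_5,g_8,g_{12}&0.960<1\\
H&g_1,g_3,g_4,g_5,g_8&0.986<1
\end{array}
\]

\subsubsection{The case $19/25\le b<10/13$}
Now $g_8\ge b-1$, so only $g_2$ reaches $(-b,b-1)$. We take this interval as the first zone, with $\psi=1$. It contains the domain of $g_2$. On the second zone, $D\cap\big((-1,-b)\cup L\cup H\big)$, take
\[
\psi=0.18\ \text{ for }t<38-51b,\qquad\psi=0.23\ \text{ on }(38-51b,-b),\qquad\psi=0.7\ \text{ on }L,\qquad\psi=1\ \text{ on }H.
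\]
The domain of $g_{10}$ lies in $L$, since $(19b-6)/32\le3b-2$. So the sum for a target $t<-b$ is at most $0.172<0.18$ if $t<38-51b$, and at most $0.172+0.7\cdot0.072<0.23$ otherwise.

The branch $g_1$ maps $(-1,-b)$ into $H$. Hence only $g_3,g_5,g_8$ contribute to a target in $L$, with sum at most $0.698<0.7$.

For a target $t\in H$, the branches $g_3,g_4,g_5$ contribute at most $0.759$, and the only others are $g_1$ and $g_8$. If $t>103b-78$, then $g_1^{-1}(t)<38-51b$, and the sum is at most
\[
0.759+0.18\cdot0.644+0.111<1 .
\]
If $t<103b-78$, then $g_8^{-1}(t)<3b-2$, and the sum is at most
\[
0.759+0.23\cdot0.644+0.7\cdot0.111<1 .
\]

\subsubsection{The case $10/13\le b<1$}
All branches with positive domain have nonnegative values. Take the zones determined by $(-1,b-1)$ and $(b-1/2,\infty)$. Within the first only $g_2$ contributes. Within the second we have $g_3,g_4,g_5,g_8$ and at most one of $g_6,g_7$, with sum at most $0.981$.

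\subsection{The case $b\ge1$}\label{ss:big}

The nonconstant rows of Section~\ref{ss:A} are now $3$, with values at least $b$, and $23$, with values in $[0,b+2]$. The branches $23$, $22423$ and $(224)^223$ take values at least $b-1$, $2-b$ and $10-5b$ respectively, and the last two occur only for $b<2$. Thus every branch other than $223$ has nonnegative values.

The row $1$ ends at $A(\tau)$ with $\tau\ge-b$, so it cannot be followed by the row $3$. Hence there are at most three branches with positive domain:
\[
\begin{array}{llll}
d_1(t)=4t+2-b,&\text{word }1\cdot23,&\text{type }(2,3),&t<b-1,\\
d_2(t)=5b-2-4t,&\text{word }41\cdot3,&\text{type }(2,3),&t<b-1/2,\\
d_3(t)=4t+2-5b,&\text{word }41\cdot23,&\text{type }(2,4).&
\end{array}
\]
Since $d_2\ge b$, only $d_3$ can follow $d_2$. So every chain consists of a run of the branch $223$, at most one other branch with negative domain, a concatenation of the \emph{blocks} $(d_1)$, $(d_3)$ and $(d_2,d_3)$, and possibly a final $d_2$.

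The three blocks have total weight $2\cdot4^{-s}+16^{-s}$ in the first series and $\lambda^{-3}+\lambda^{-4}+\lambda^{-7}$ in the second. These quantities equal $1$ at $s=\sigma$ and $\lambda=\kappa$. Hence the series converge for $s>\sigma$ and $\lambda>\kappa$.

If $b\notin[2,4]$, some concatenation of blocks is not a chain. For $b<2$ we have $d_1(t)-t\ge2-b>0$ for $t\ge0$, so $d_1$ cannot be repeated arbitrarily often. For $b>4$ we have $d_1\le b+2$, and $d_3(t)-t\le8-2b<0$ for $t\le b+2$. So $d_1$ cannot be followed by arbitrarily many copies of $d_3$.

Let $N$ be the number of blocks of a forbidden concatenation. The other concatenations of $N$ blocks have total weight less than $1$ at $s=\sigma$ and at $\lambda=\kappa$, hence also at slightly smaller values. Grouping the blocks $N$ at a time gives convergence at these values. This completes the proof of Proposition~\ref{p:main}.\qed

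\section{Proofs of Theorems \ref{t:A}, \ref{t:B} and \ref{t:C}}\label{s:proofs}

For the lower bounds we need the branches of Section~\ref{ss:big} when $b\ge2$. Put $J_b=[0,b+2]$. Extended to the closures of their domains, they are the bijections
\[
d_1:\left[\tfrac{b-2}4,\tfrac b2\right]\to J_b,\qquad d_2:\left[b-1,b-\tfrac12\right]\to[b,b+2],\qquad d_3:\left[\tfrac{5b-2}4,\tfrac{3b}2\right]\to J_b .
\]
Define $h_1=d_1^{-1}$, $h_2=d_2^{-1}\circ d_3^{-1}$ and $h_3=d_3^{-1}$. These are affine contractions with ratios $1/4$, $1/16$ and $1/4$. Since $h_3\ge b$ on $J_b$, we have:
\begin{equation}\label{e:star}
\text{if $x\in J_b$ and $h_3(x)\le b+2$, then $h_i(x)\in J_b$ and the orbit of $B(h_i(x))$ contains $B(x)$,}
\end{equation}
for $i=1,2,3$. For $2\le b\le4$ the condition $h_3(x)\le b+2$ holds on all of $J_b$. In that case the images $h_1(J_b)$, $h_2(J_b)=[\frac{7b-4}8,\frac{15b-6}{16}]$ and $h_3(J_b)$ are pairwise disjoint.

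\subsection{Proof of Theorem \ref{t:A}}

Let $\cZ$ be as in Proposition~\ref{p:three}. Let $\mathcal W$ be the set of points that merge with a point of $\cZ$, and let $\cV$ be its interior. Note that $\mathbf x\in\mathcal W$ if and only if $F(\mathbf x)\in\mathcal W$. Fix $s>0$ such that $\sum_\gamma M_\gamma^{-s}<\infty$.

Let $K\subset\cS$ be the set of points whose $g$-orbit remains in $D$ forever. For each $n$, it is covered by the cylinders of the chains of length $n$. The cylinder of $\gamma$ has length at most $C/M_\gamma$, because $g(D)$ is bounded. Hence $\dimH K\le s$.

Only countably many points of $\cS$ are mapped by an iterate of $g$ to an endpoint of one of the intervals into which we divided $\cS$. Any other point of $\cS\setminus K$ has a neighborhood in $\cS$ that is eventually mapped to a single plateau value. This neighborhood lies in $\mathcal W$.

On the other one of $\cA,\cB$, each terminal row is either constant or a nonconstant affine map into $\cS$. Therefore there is a set $N\subset\R$, with $\dimH N\le s$, such that for every $t\notin N$ the points $A(t')$ and $B(t')$, when defined, lie in $\mathcal W$ for all $t'$ close to $t$.

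Since $F$ is Lipschitz, (F2) shows that $\dimH(\Gamma\setminus\mathcal W)\le s$. Letting $s\downarrow\sigma$ proves (b).

Now take a point $\mathbf x\in\R^2$ other than the exceptions in (F1). Let $n$ be the first time at which $F^n(\mathbf x)\in Q_1\cup Q_3$. The earlier iterates lie in the interior of $Q_2\cup Q_4$, so near $\mathbf x$ the map $F^n$ is an invertible composition of $F_2$ and $F_4$. The points $\mathbf x$ for which $F^n(\mathbf x)$ is on an axis thus lie in a countable union of lines. For the other points, $F^{n+1}$ coincides near $\mathbf x$ with $A\circ\varphi$ or $B\circ\varphi$, where $\varphi$ belongs to a countable family of nonconstant affine functions. If $\varphi(\mathbf x)\notin N$, then $\mathbf x\in\cV$. Each set $\varphi^{-1}(N)$ is an affine image of $N\times\R$, and so
\[
\dimH(\R^2\setminus\cV)\le1+s .
\]
By Proposition~\ref{p:main}, this dimension is at most $1+\sigma$, and it is smaller if $b\notin[2,4]$.

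If $b=p/q$ is rational, the orbits of the points of $\cZ$ lie in $(q^{-1}\Z)^2$. They are bounded by (F2), hence finite.

Assume $2\le b\le4$. Then $P\to B(b+2)\to A(4-b)\to P$, and $A(-b)\to A(-b)$ by row $241$. So all points of $\cV$ have finite orbits. The contractions $h_1,h_2,h_3$ generate a Cantor set in $J_b$ of dimension $\sigma$. Remove the countably many points with eventually periodic address, and call the remaining set $K'$. By \eqref{e:star}, $B(t)$ has an infinite orbit for every $t\in K'$. The same is then true for all points of
\[
\{(x,y)\in Q_3:\ -x-y-1\in K'\},
\]
which is a set of dimension $1+\sigma$. This completes (a) and proves the first claim of (c).

Finally, the map $F_{-16,11}$ has the periodic orbits
\begin{gather*}
(1,-6),\ (-9,6),\ (-13,-4);\qquad (-43,-16),\ (43,-48),\ (75,6),\ (53,80);\\
(5,-10),\ (-1,6),\ (-21,4),\ (1,-14),\ (-1,-2),\ (-13,8),\ (-11,-10).
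\end{gather*}
None of them meets the axes. Along each of them the product of the Jacobian matrices is nilpotent; they pass through the constant rows $423$, $1$ and $\nu43$ respectively. Thus a neighborhood of each orbit is eventually mapped onto it.\qed

\subsection{Proof of Theorem \ref{t:B}}

Let $E'$ be the set of $b$ for which some point of $\cZ$ has an infinite orbit. By Theorem~\ref{t:A}, $E\subset E'\subset\R\setminus\Q$.

Let $b\notin E'$ be irrational. The finitely many coordinates that occur in the orbits of $\cZ$ have the form $pb+q$ with $p,q\in\Z$. Each of them is either nonzero or identically zero as a function of $b$, and each equality between two of them is an identity in $b$. So these finite orbits persist for nearby parameters. Hence $\overline{E'}\subset E'\cup\Q$. It remains to show that $\dimH E'\le\sigma\le\dimH E$.

\medskip\noindent\emph{The upper bound.}
Let $C$ bound the coefficients $|e|$ in \eqref{e:branch}, over all branches and all $b$. Let $b\in E'$. An infinite orbit of a point of $\cZ$ visits each plateau value, and each endpoint of the intervals of $\cS$, at most once. So it eventually gives an orbit of $g$ in $D$, formed by distinct points $t_n=p_nb+q_n$ with $p_n,q_n\in\Z$. The $t_n$ are bounded, so the $p_n$ must be unbounded. Discarding some terms, we may assume $|p_0|\ge C+1$.

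Suppose that $t_0$ follows a chain $\gamma$ of length $n$, with slopes $m_j$ and coefficients $e_j$. Then $p_{j+1}=m_jp_j+e_j$, and therefore
\begin{equation}\label{e:trans}
|p_n|=M_\gamma\left|p_0+\sum_{j<n}\frac{e_j}{m_0\cdots m_j}\right|\ge M_\gamma .
\end{equation}

Fix $s>\sigma$ and an irrational $b_0$. By Proposition~\ref{p:main} there is an $N$ such that, at $b_0$, the sum $\theta$ of $M_\gamma^{-s}$ over the chains of length $N$ is less than $1$. The condition that $t$ follows a given sequence of branches is a finite system of linear inequalities in $(t,b)$ with rational coefficients. Its projection to the $b$-axis is an interval whose finite endpoints are rational. Hence the chains of length $N$ are the same for all $b$ in an open interval $J\ni b_0$. Countably many such intervals cover $\R\setminus\Q$.

Fix such a $J$, and integers $p_0,q_0,R$ with $|p_0|\ge C+1$. Consider the set of $b\in J$ for which the $g$-orbit of $p_0b+q_0$ stays in $D\cap[-R,R]$. By \eqref{e:trans}, those $b$ that produce a given chain $\gamma$ lie in an interval of length $2R/M_\gamma$. Every chain of length $kN$ is a concatenation of $k$ chains of length $N$. So our set is covered by intervals whose lengths, raised to the power $s$, add up to at most $(2R)^s\theta^k$. Letting $k\to\infty$, its dimension is at most $s$. Since $E'$ is covered by countably many such sets, $\dimH E'\le s$.

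\medskip\noindent\emph{The lower bound.}
Fix $N$ and consider the $3^N$ contractions $h_{i_1}\circ\dots\circ h_{i_N}\circ h_1$. For $b=4$ they map $J_4=[0,6]$ onto pairwise disjoint intervals. Moreover, $h_1(J_4)=[1/2,2]$ and each $h_i$ maps $[0,6)$ into itself. By continuity there is an $\varepsilon>0$ such that, for $b\in[4,4+\varepsilon]$, property \eqref{e:star} applies at each of the last $N$ steps of these compositions, and the $3^N$ images of $J_b$ are uniformly separated subsets of $J_b$.

Let $\Omega$ be the space of infinite sequences of these contractions. Let $\delta(\xi,\xi')$ be the contraction ratio of the longest common prefix of $\xi$ and $\xi'$. The metric space $(\Omega,\delta)$ has dimension $s_N$, where
\[
4^{-s_N}\left(2\cdot4^{-s_N}+16^{-s_N}\right)^N=1,
\]
and so $s_N\to\sigma$ as $N\to\infty$. Let $x_\xi(b)\in J_b$ be the point with address $\xi$. It is an affine function of $b$, with slope bounded uniformly in $\xi$. Also $x_\xi(4)<6$, and
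\[
|x_\xi(b)-x_{\xi'}(b)|\ge c_0\,\delta(\xi,\xi')
\]
for a constant $c_0>0$.

The point $P$ is mapped to $B(b+2)$. Iterating $m$ times the affine formula for $d_3$ sends $b+2$ to
\[
\Phi(b)=\frac{5b-2}3-\frac23\,4^m(b-4).
\]
Fix $m$ so large that $\Phi(4+\varepsilon)<0$. Since $\Phi(4)=6$, for each $\xi$ there is a $b_\xi\in(4,4+\varepsilon)$ with $\Phi(b_\xi)=x_\xi(b_\xi)$. For this parameter the $m$ iterates decrease from $b+2$ to $x_\xi\ge0$. They therefore lie in $J_b$, and all but the last lie in $h_3(J_b)$, the domain of $d_3$. Thus the orbit of $P$ does contain $B(x_\xi)$.

If $\xi$ is not eventually periodic, the orbit of $P$ is infinite. An open subset of $Q_1$ is mapped by $F^2$ to $P$, so $b_\xi\in E$. Finally,
\[
c_0\,\delta(\xi,\xi')\le|x_\xi(b_\xi)-x_{\xi'}(b_\xi)|\le|\Phi(b_\xi)-\Phi(b_{\xi'})|+|x_{\xi'}(b_{\xi'})-x_{\xi'}(b_\xi)|\le C'|b_\xi-b_{\xi'}| .
\]
So the map $\xi\mapsto b_\xi$ does not decrease dimension, and $\dimH E\ge s_N$ for every $N$.\qed

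\subsection{Proof of Theorem \ref{t:C}}

Let $b\notin[2,4]$, and take $\lambda\in(1,\kappa)$ with $\sum_\gamma\lambda^{-\ell(\gamma)}<\infty$. Let $\Sigma$ be the compact space of infinite sequences of branches all of whose initial segments are chains. For $\xi\in\Sigma$, the closures of the cylinders of these segments shrink to a point $z(\xi)\in\cS$, which depends continuously on $\xi$.

Consider the tower $X=\{(\xi,j):\ \xi\in\Sigma,\ 0\le j<\ell(\xi_0)\}$, with the map that raises $j$ by one and, from the top level, passes to the shifted sequence at level $0$. The map $\pi(\xi,j)=F^j(z(\xi))$ is a continuous semiconjugacy from the tower to $F$. The number of chains with $\ell(\gamma)\le n$ is $O(\lambda^n)$. Hence the tower has entropy at most $\ln\lambda$, and so does $F|_{\pi(X)}$.

Every orbit of $F$ enters either $\pi(X)$ or the finite set formed by the plateau values, the endpoints of the intervals of $\cS$ and the points in (F1). Let $\mu$ be a non-atomic invariant probability measure on $\Gamma$. The preimages of that finite set have measure zero. The sets $F^{-n}(\pi(X))$ increase with $n$ and all have the same measure. So $\mu(\pi(X))=1$. Ergodic measures with atoms have zero entropy, and the variational principle gives $h(F|_\Gamma)\le\ln\lambda<\ln\kappa$.\qed

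\section{Proof of Theorem \ref{t:D}}\label{s:D}

For $\lambda,\mu>2$ and $0<H\le1$, consider the trapezoidal map of $[0,1]$
\[
T(x)=\min\{\lambda x,\ H,\ \mu(1-x)\}.
\]
Its plateau has length $Z=1-H(1/\lambda+1/\mu)$. The renormalization in the next lemma is the one in \cite{Ue}, where the product also appears for $\lambda=\mu$. We include the short proof.

\begin{lem}\label{l:trap}
Put $\mu_0=\mu$, $\mu_1=\lambda\mu$, $\mu_{n+1}=\mu_n\mu_{n-1}^2$, and
\[
Z_\infty=\left(1-\frac1\lambda\right)\prod_{n\ge0}\left(1-\frac1{\mu_n}\right).
\]
Then $h(T)>0$ if $Z<Z_\infty$, and $h(T)=0$ if $Z>Z_\infty$.
\end{lem}

\begin{proof}
Let $x^*=\mu/(1+\mu)$ and $I=[x^*/\lambda,x^*]$, so that $|I|=(1-1/\lambda)/(1+1/\mu)$. Define
\[
\lambda'=\mu^2,\qquad\mu'=\lambda\mu,\qquad Z'=\frac Z{|I|},\qquad H'=\frac{(1-Z')\lambda'\mu'}{\lambda'+\mu'}=\frac{\mu(H-x^*)}{|I|}.
\]
If $H'\le0$, then $H\le x^*$. In this case $T$ is monotone on its image $[0,H]$, and $h(T)=0$.

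If $H'>0$, then in the coordinate $y=(x^*-x)/|I|$ the map $T^2|_I$ is
\[
T'(y)=\min\{\lambda'y,\ H',\ \mu'(1-y)\}.
\]
If $H'>1$, it has a horseshoe, and $h(T)>0$. If $0<H'\le1$, then $I\cup T(I)=[x^*/\lambda,H]$ is invariant, and every orbit enters it or falls on $0$. Hence $h(T)=h(T')/2$.

Iterating these formulas we obtain $(\lambda_n,\mu_n,Z_n,H_n)$. Since $\lambda_{n+1}=\mu_n^2$,
\[
\frac Z{Z_n}=\prod_{j<n}\frac{1-1/\lambda_j}{1+1/\mu_j}\longrightarrow Z_\infty .
\]
As $\lambda_n,\mu_n\to\infty$, it follows that $H_n\to+\infty$ if $Z<Z_\infty$, and $H_n\to-\infty$ if $Z>Z_\infty$. The formula for $H'$ shows that each of the conditions $H_n>1$ and $H_n\le0$ persists for larger $n$. So $H_n$ first leaves $(0,1]$ upwards in the first case, and downwards in the second. The lemma follows.
\end{proof}

By \cite[Props.~27(d) and 31(c), and their proofs]{CGMM}, in the following two ranges $F|_\Gamma$ has positive entropy if and only if the indicated map $T$ does:
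\[
\begin{array}{lll}
b\in[-112/137,-13/16]:&(\lambda,\mu)=(16,8),&Z=\dfrac{55b}{16(3b-1)};\\[3mm]
b\in[603/874,563/816]:&(\lambda,\mu)=(16,16),&Z=\dfrac{45-60b}{48b-29}.
\end{array}
\]
In both ranges $Z$ is a strictly decreasing function of $b$. By Lemma~\ref{l:trap} and \eqref{e:pos}, we have $Z=Z_\infty$ at $b=\alpha$ and at $b=\beta$.

In the first range $\mu_n=2^{e_n}$, with $e_0=3$, $e_1=7$ and $e_{n+1}=e_n+2e_{n-1}$. Thus $e_n=(10\cdot2^n-(-1)^n)/3$. In the second range $\mu_n=16^{2^n}$. Therefore
\[
\frac{55\alpha}{16(3\alpha-1)}=\frac{15}{16}\,\Pi_1,\qquad\frac{45-60\beta}{48\beta-29}=\frac{15}{16}\,\Pi_2,
\]
which are the stated formulas. It remains to show that $\Pi_1$ and $\Pi_2$ are transcendental.

We use the following case of Mahler's theorem \cite{Ma}, \cite[Theorem 1.2]{Ni}. Let $f$ be a power series with coefficients in a number field, convergent for $|z|<1$ and not algebraic over $\mathbb C(z)$. Suppose that $f(z)=R(z)f(z^d)$, where $d\ge2$ and $R$ is a polynomial. If $z_0$ is algebraic, $0<|z_0|<1$ and $R(z_0^{d^k})\ne0$ for all $k\ge0$, then $f(z_0)$ is transcendental.

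We have $\Pi_2=f(1/16)$ for $f(z)=\prod_{n\ge0}(1-z^{2^n})=(1-z)f(z^2)$. This function is not algebraic, because as $z\to1^-$ it tends to zero faster than any power of $1-z$.

With $\vartheta=2^{1/3}$, we have $\Pi_1=f(2^{-10/3})$ for
\[
f(z)=\prod_{k\ge0}\left(1-\vartheta z^{4^k}\right)\left(1-\vartheta^{-1}z^{2\cdot4^k}\right)=(1-\vartheta z)(1-\vartheta^{-1}z^2)\,f(z^4).
\]
This function is not algebraic, because it has infinitely many zeros in the unit disc. In both cases no factor vanishes at the point considered, so Mahler's theorem applies.\qed

\section{Future research directions}

Two questions are not settled here. The first, raised in \cite{CGMM2}, is whether $c=-1/36$ is the only discontinuity of the entropy. The return map of Section~\ref{s:return} reduces it to a problem on explicit one-dimensional maps, but we have not carried out this analysis.

The second is whether the set $E$ of Theorem~\ref{t:B} contains an algebraic number. It contains no rational number, and the thresholds $\alpha$ and $\beta$ are transcendental. The question resembles Mahler's problem on irrational algebraic numbers in the middle-third Cantor set.

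\end{document}
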